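\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Expansions at the crest of extreme waves]{Complete and summable expansions at the crest of extreme water waves with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

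\begin{document}

\begin{abstract}
We describe steady gravity waves with vorticity near a crest of angle $120^\circ$, without assuming that the free surface is symmetric, monotone or smooth. The profile has a power-logarithmic expansion whose length is limited only by the smoothness of the vorticity. Every such crest is symmetric up to an error $O(|x|^{3.81\ldots})$, and this exponent is optimal for local solutions. For analytic vorticity we prove that the full series, taken with explicit universal weights, converges to the profile at a geometric rate. In particular, the series determines the wave near the crest. The last two statements appear to be new even for the irrotational wave of greatest height.
\end{abstract}

\maketitle

\section{Introduction}

In 1880 Stokes \cite{Stokes} predicted that the highest steady gravity wave has a stagnation point at each crest, where the surface forms an angle of $120^\circ$. For irrotational flows, waves with such stagnation points were constructed by Toland \cite{Toland} and by Amick and Toland \cite{AT}. The value of the angle was confirmed by Amick, Fraenkel and Toland \cite{AFT} and by Plotnikov \cite{Plotnikov}. Varvaruca and Weiss \cite{VW11} later gave a local proof that uses neither symmetry nor monotonicity.

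For flows with vorticity, large-amplitude waves were obtained by Constantin and Strauss \cite{CS}, and their limiting forms were studied in \cite{V09,KL23}. According to Varvaruca and Weiss \cite{VW12}, a surface that is an injective curve approaches a stagnation point as a Stokes corner, as a horizontally flat point, or as a cusp. Recently Du, Pu and Yang \cite{DPY} excluded cusps, and Du and Yang \cite{DY} excluded flat points for a wider class of vorticities; see also \cite{DYZ}. These works identify the leading term of the flow.

Our subject is what follows the leading term at a Stokes corner. In the irrotational case Grant \cite{Grant} found that the next exponent solves a transcendental equation, and Norman \cite{Norman} developed a formal series with infinitely many such exponents. Amick and Fraenkel \cite{AF} proved, for symmetric irrotational waves and in conformal variables, that this series is asymptotic to every order. They made a number-theoretic assumption to exclude logarithms. McLeod \cite{McLeod} showed that the first coefficient is not zero. The rotational case was treated by Kozlov and Lokharu \cite{KL}. For an even, unidirectional classical solution with vorticity $\omega\in C^1$ and with $\eta_x(0+)=-1/\sqrt3$ they proved that
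\begin{equation}\label{KL}
\eta_x=-\tfrac1{\sqrt3}+2^{3/2}3^{-5/4}\omega_0\sqrt x+a_1\omega_0^2x+O(x^{\mu_1}),\qquad x\to0+ .
\end{equation}
Here $\eta$ is the profile, $\omega_0$ is the vorticity on the surface, $\mu_1\approx1.204$, and $a_1>0$ was evaluated numerically. All these results are asymptotic. As far as we know, it has not been shown, even for $\omega=0$, that the series at the crest can be summed to the wave, or that it determines the wave.

We improve \eqref{KL} in three directions.
\begin{itemize}
\item[(i)] We assume only that the fluid region is asymptotic to the $120^\circ$ sector, that the stream function stays on one side of its surface value, and that $\omega$ is H\"older continuous. We then obtain the expansion to every order allowed by the smoothness of $\omega$, and we find that $a_1=22/27$.
\item[(ii)] We identify the free coefficients of the expansion and show that any finite number of them can be prescribed for local solutions. In particular, we find the exact order at which a crest can fail to be symmetric.
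\item[(iii)] For analytic $\omega$, which includes zero and constant vorticity, we sum the series with a geometric error bound. No arithmetic condition on the exponents is required.
\end{itemize}
The last statement is the main one. Its difficulty is that the recursion for the coefficients contains infinitely many small divisors, for which no useful lower bound seems to be known.

Several of our tools come from earlier work. The initial regularity rests on De Silva's flatness theorem \cite{DS} and on the transformation of Dubreil-Jacotin \cite{DJ}. As in \cite{KL}, we pass to a half-strip and use weighted spaces, and the expansion is then obtained by the method of Kondrat'ev \cite{Kondratiev}. The idea of continuing a function into a large domain on the Riemann surface of the logarithm, and applying the Phragm\'en--Lindel\"of principle there, belongs to Ilyashenko \cite{Ilyashenko}. Kaiser \cite{Kaiser} used it for the linear Dirichlet problem at a given analytic corner. Series with compensating small divisors were studied in local dynamics by \'Ecalle \cite{Ecalle}. The new step here is the continuation for a nonlinear problem with an unknown boundary. We obtain it by showing that the solution is a limit of sums of exponentials whose exponents lie in a thin complex sector.

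\section{Statement of the problem}

Consider a steady two-dimensional flow of an ideal fluid under gravity, with no surface tension. We use the non-dimensional variables of \cite{KL}. The stream function $\psi$ satisfies
\begin{subequations}\label{sys}
\begin{alignat}{2}
\Delta\psi+\omega(\psi)&=0&\qquad&\text{in the fluid},\label{lap}\\
\psi&=1&&\text{on the surface},\label{kin}\\
\tfrac12|\nabla\psi|^2+y&=r&&\text{on the surface},\label{bern}
\end{alignat}
\end{subequations}
and the crest is the point $(0,r)$. Our analysis is local, so the depth plays no role. We put
\[
Y=r-y,\quad x=\rho\sin\theta,\quad Y=\rho\cos\theta,\quad u=1-\psi,\quad f(p)=\omega(1-p),\quad\omega_0=\omega(1),
\]
where $|\theta|\le\pi$, and we extend $u$ by zero outside the fluid.

We call $\psi$ a \emph{corner solution} if $u$ is continuous and nonnegative in a disc $\rho<\delta$, the fluid region in this disc is $D=\{u>0\}$, and the following conditions hold.
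\begin{itemize}
\item[(a)] $u\in C^2(D)$ and $\Delta u=f(u)$ in $D$.
\item[(b)] The condition \eqref{bern} holds in the viscosity sense. That is, let $X\ne0$ be a point of $\partial D$ in the disc, and let $\phi\in C^2$ satisfy $\phi(X)=0$ and $\nabla\phi(X)\neq0$. If $\phi^+\le u$ near $X$, then $|\nabla\phi|^2\le2Y$ at $X$. If $\phi^+\ge u$ near $X$, then $|\nabla\phi|^2\ge 2Y$ at $X$.
\item[(c)] For every $\eps>0$ we have $\{|\theta|<\frac\pi3-\eps\}\subset D\subset\{|\theta|<\frac\pi3+\eps\}$ in some punctured neighbourhood of the crest.
\end{itemize}
Solutions that are classical away from the crest satisfy (b), and (c) says that the crest is a Stokes corner. In particular, the solutions considered in \cite{KL} are corner solutions.

For $j\ge1$ let $\mu_j$ be the positive root of
\begin{equation}\label{mu}
\frac\pi3\mu+\arctan\frac{\sqrt3}{2\mu+3}=\frac{\pi j}2 .
\end{equation}
Thus $\mu_1\approx1.204$, $\mu_2\approx2.811$ and $\mu_j=\frac32j+O(1/j)$. Let $\Lambda$ be the set of all nonempty finite sums of the numbers $\frac12,\mu_1,\mu_2,\dots$, with repetitions allowed. Every bounded interval contains finitely many points of $\Lambda$.

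\begin{theorem}\label{thm1}
Let $\omega\in C^{m,\alpha}([1-\delta,1])$, where $m\ge0$ and $0<\alpha\le1$, and put $\sigma=\frac12+\frac32(m+\alpha)$. Let $\psi$ be a corner solution. Near the crest the fluid region has the form $y<\eta(x)$, where $\eta$ is $C^2$ for $x\ne0$, and $\psi_y>0$ in it. There are polynomials $p_s^\pm$ of degree at most $2s-1$ such that
\begin{equation}\label{exp}
\eta(x)=r-\frac{|x|}{\sqrt3}+\sum_{s\in\Lambda,\ s<\beta}|x|^{1+s}p^\pm_s(\ln|x|)+O(|x|^{1+\beta}),\qquad x\to0\pm,
\end{equation}
for every $\beta\in(0,\sigma)\setminus\Lambda$. Whatever the values of $m$ and $\alpha$,
\begin{equation}\label{sym}
\eta(x)-\eta(-x)=O(|x|^{1+\mu_2}).
\end{equation}
If $m+\alpha>\frac23$, then, with the same constant $c_1$ on both sides of the crest,
\begin{equation}\label{explicit}
\eta(x)=r-\frac{|x|}{\sqrt3}+\frac{2^{5/2}}{3^{9/4}}\,\omega_0|x|^{3/2}+\frac{11}{27}\,\omega_0^2x^2+c_1|x|^{1+\mu_1}+O(|x|^{5/2}).
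\end{equation}
The expansions \eqref{exp} and \eqref{explicit} may be differentiated twice.
\end{theorem}

Differentiating \eqref{explicit} gives \eqref{KL} with $a_1=22/27$. This differs from the numerical value $3.37$ in the arXiv version of \cite{KL}, although the sign is the same. The calculation is given in Section \ref{secfinal}.

\begin{theorem}\label{thm2}
Let $\omega\in C^\infty([1-\delta,1])$. Then \eqref{exp} holds for all positive $\beta\notin\Lambda$ and may be differentiated any number of times. The polynomials $p_s^\pm$ are determined by the Taylor coefficients of $\omega$ at $1$ and by the numbers
\begin{equation}\label{cj}
c_j=\tfrac12\big(p^+_{\mu_j}(0)-(-1)^jp^-_{\mu_j}(0)\big)
\end{equation}
with $\mu_j\le s$. For every $J$, each vector $(c_1,\dots,c_J)\in\R^J$ is attained by a corner solution that is classical away from the crest. In particular, the exponent in \eqref{sym} and the error term in \eqref{KL} cannot be improved for corner solutions.
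\end{theorem}

To sum the series we use spline cut-off functions, which are a standard device in the study of analytic regularity; see \cite[Chapter 1]{Hormander}. Let $b=32$ on $[\frac1{32},\frac1{16}]$ and $b=0$ elsewhere. Let $b^{*N}$ be the $N$-fold convolution of $b$, and put
\[
\chi_N(s)=\int_s^\infty b^{*N}(s')\,ds'.
\]
Then $\chi_N\in C^{N-1}(\R)$, $\chi_N=1$ for $s\le N/32$, and $\chi_N=0$ for $s\ge N/16$. For $\pm x>0$ define the finite sum
\begin{equation}\label{etaN}
\eta_N(x)=r-\frac{|x|}{\sqrt3}+\sum_{s\in\Lambda,\ s\le N/16}|x|^{1+s}\sum_{0\le i\le2s-1}\frac{\chi_N^{(i)}(s)}{i!}\,(p_s^\pm)^{(i)}(\ln|x|).
\end{equation}
The terms of \eqref{exp} with $s\le N/32$ enter $\eta_N$ unchanged. A term without logarithms is simply multiplied by $\chi_N(s)\in[0,1]$. The weights depend neither on the wave nor on the vorticity.

\begin{theorem}\label{thm3}
Let $\omega$ be real analytic at $1$. For every corner solution there is $x_0>0$ such that
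\begin{equation}\label{conv}
|\eta(x)-\eta_N(x)|\le|x|\left(\frac{|x|}{x_0}\right)^{N/32}\qquad\text{for all }0<|x|<x_0\text{ and all }N\ge1 .
\end{equation}
Two corner solutions with this vorticity and the same sequence $(c_j)_{j\ge1}$ coincide near the crest. A corner solution is even near the crest if and only if $c_j=0$ for every even $j$.
\end{theorem}

Let us state the limits of these results. Logarithms can occur only if some $\mu_j$ is a sum of two elements of $\Lambda$, and we do not decide whether this happens. We do not claim that the unweighted partial sums converge; the small divisors mentioned above include $\mu_{j+2}-(\mu_j+3)=O(j^{-2})$. Finally, the solutions constructed in Theorem \ref{thm2} are local, and we do not claim that they extend to periodic or solitary waves.

\section{H\"older regularity}

The Stokes corner flow is
\[
U=\tfrac23\rho^{3/2}\cos\tfrac32\theta,\qquad\text{with}\qquad U_Y=\rho^{1/2}\cos\tfrac12\theta .
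\]
It is positive exactly in the sector $\mathcal C=\{|\theta|<\pi/3\}$. Let $\Pi=\{(x,p):p\ge0\}\setminus\{(0,0)\}$. We define a smooth function $H^0$ on $\Pi$ by $U(x,H^0(x,p))=p$, where $(x,H^0)\in\overline{\mathcal C}$. In this section we prove that the streamlines of a corner solution approach those of $U$.

\begin{theorem}\label{thmreg}
Under the assumptions of Theorem \ref{thm1}, near the crest $u_Y>0$ in $\overline D\setminus\{0\}$, the level set $u=p$ in $\overline D$ is a graph $Y=H(x,p)$, and $D=\{Y>H(x,0)\}$. The condition \eqref{bern} holds classically away from the crest. There is $\gamma\in(0,\alpha)$ such that
\[
H_R(x,p):=R^{-1}H(Rx,R^{3/2}p)\to H^0\qquad\text{as }R\to0
\]
in $C^{2,\gamma}$ on compact subsets of $\Pi$. If $\omega\in C^\infty$, all derivatives converge.
\end{theorem}

We need two lemmas about the functions $u_R(X)=R^{-3/2}u(RX)$, where $X=(x,Y)$.

\begin{lemma}\label{blowup}
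As $R\to0$, $u_R\to U^+$ locally uniformly in $\R^2$.
\end{lemma}

\begin{proof}
Let $X_0\in D$ be close to $0$ and let $X_1$ be a nearest point of $\partial D$. Put $d=|X_0-X_1|\le|X_0|$. By (c), no disc contained in $D$ has $0$ on its boundary, so $X_1\ne0$. Let $M=\sup|f|$, and let $u_*$ be the minimum of $u$ on the disc $|X-X_0|\le d/2$. By the maximum principle
\[
u\ge\phi:=\frac{u_*}{\ln2}\ln\frac d{|X-X_0|}+\frac M4\big(|X-X_0|^2-d^2\big)\qquad\text{for }\tfrac d2\le|X-X_0|\le d .
\]
If $u_*/(d\ln2)-Md/2$ is positive, it equals $|\nabla\phi(X_1)|$, and $\phi^+\le u$ near $X_1$. By (b) this number is then at most $2|X_0|^{1/2}$. In either case $u_*\le Cd|X_0|^{1/2}$. The Harnack inequality and the interior gradient estimate now give $|\nabla u(X_0)|\le C|X_0|^{1/2}$.

Thus the $u_R$ are locally uniformly Lipschitz. By (c), any limit along a sequence $R\to0$ is harmonic in $\mathcal C$ and zero outside $\mathcal C$. It is also nonnegative and bounded by $C\rho^{3/2}$. Mapping $\mathcal C$ conformally onto a half-plane and reflecting, we see that the limit is $aU^+$ with $a\ge0$. It remains to show that $a=1$.

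Take a point of $\partial\mathcal C$ with $\rho=1$. There $|\nabla U|^2=2Y=1$. Let $(\tau,n)$ be tangential and inner normal coordinates centred at this point. A second, linear rescaling about the point and a diagonal argument give functions $w_k\to an^+$ uniformly on the closed unit disc $\overline B$. In $\overline B$ the sets $D_k=\{w_k>0\}$ lie between the half-planes $n>\pm o(1)$, and $\Delta w_k\to0$ uniformly in $D_k$. Moreover, $|\nabla w_k|=1+o(1)$ on $\partial D_k$ in the viscosity sense.

Suppose that $a<1$. Choose $a<a'<1$ and $0<2c<a'-a$, and put $\phi=a'n+c(\tau^2-2n^2)$. Then $\phi>an$ on $\overline B\cap\{n\ge0\}$, except at the origin. Hence $\phi-w_k$ attains its minimum over $\overline{D_k}\cap\overline B$ at points $X_k\to0$. Since $\Delta\phi=-2c$, we have $X_k\in\partial D_k$ for large $k$. Testing with $\phi-\phi(X_k)$ gives $a'\ge1$, a contradiction.

Suppose that $a>1$. Choose $1<a'<a$ and $0<2c<\min(a-a',1)$, and put $\phi=a'n-c(\tau^2-2n^2)$. Now $w_k-\phi$ attains its minimum over $\overline B$ at points $X_k\to0$. For large $k$ they are not in $D_k$, because $\Delta\phi=2c$. They are not outside $\overline{D_k}$, because $\nabla\phi(X_k)\neq0$. Testing with $\phi-\phi(X_k)$ gives $a'\le1$, again a contradiction.
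\end{proof}

\begin{lemma}\label{C1}
There is $\alpha_0\in(0,1)$ with the following property. In each closed annulus centred at $0$, for small $R$, the free boundary of $u_R$ is of class $C^{1,\alpha_0}$ and $u_R$ is $C^{1,\alpha_0}$ up to it, with bounds independent of $R$. Moreover, $\nabla u=\nabla U+o(\rho^{1/2})$ in $\overline D\setminus\{0\}$.
\end{lemma}

\begin{proof}
We use \cite[Theorem 1.1]{DS}, which provides a universal $\bar\eps>0$ with the following property. Let $w\ge0$ be a viscosity solution in the unit disc of $\Delta w=f_1$ in $\{w>0\}$, with $|\nabla w|=g$ on the free boundary. Suppose that the origin lies on the free boundary, that $g(0)=1$, that $f_1$ is continuous, and that
\[
\|f_1\|_{L^\infty}\le\bar\eps,\qquad[g]_{C^{0,1/2}}\le\bar\eps,\qquad(n-\bar\eps)^+\le w\le(n+\bar\eps)^+ .
\]
Then the free boundary is a $C^{1,\alpha_0}$ graph in the disc of radius $\frac12$. The iteration in \cite[Section 5]{DS} bounds its norm by a universal constant.

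Let $X_0\in\partial\mathcal C\setminus\{0\}$. By (c) there are free boundary points $X_R=(x_R,Y_R)$ of $u_R$ that tend to $X_0$. Put
\[
w(X)=\frac{u_R(X_R+dX)}{d\sqrt{2Y_R}} .
\]
Fix a small $d>0$ and then let $R$ be small. By Lemma \ref{blowup}, $|w-n^+|\le\bar\eps/2$ in the unit disc, and by (c), $w=0$ for $n\le-\bar\eps/2$. So $w$ is flat in the above sense. The conditions on $f_1$ and $g$ also hold. A finite covering gives the claim about the free boundary.

The bound for $u_R$ follows from the $C^{1,\alpha_0}$ estimates for the Dirichlet problem \cite[Section 8.11]{GT}. Finally, $\nabla u_R\to\nabla U$ on compact subsets of $\mathcal C$. By equicontinuity, $\nabla u_R-\nabla U\to0$ uniformly up to the free boundary in the annulus.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmreg}]
The points of a $C^1$ curve that are touched by a disc from a given side are dense in the curve. At such points we apply (b) to multiples of the signed distance to the circle. By continuity of $\nabla u$, this gives \eqref{bern} classically.

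By Lemma \ref{C1}, $u_Y$ is comparable with $\rho^{1/2}$ in $\overline D$. On each vertical segment of a small square centred at $0$, the function $u$ therefore vanishes up to a certain depth and then increases strictly. This defines $H$. On compact subsets of $\Pi$ the functions $H_R$ converge uniformly to $H^0$ and are bounded in $C^{1,\alpha_0}$, and $\partial_pH_R$ is bounded away from zero.

Let $W(\xi)=(1+\xi_1^2)/(2\xi_2)$. Its Hessian is positive definite for $\xi_2>0$. Since $u_Y=1/H_p$ and $u_x=-H_x/H_p$, the problem \eqref{sys} becomes
\begin{equation}\label{hod}
\operatorname{div}\big((\nabla W)(\nabla H_R)\big)=-R^{1/2}f(R^{3/2}p)\ \text{ for }p>0,\qquad W_{\xi_2}(\nabla H_R)+H_R=0\ \text{ for }p=0 .
\end{equation}
A difference quotient $w$ of $H_R$ with respect to $x$ satisfies $\operatorname{div}(A\nabla w)=0$, with $(A\nabla w)_2+w=0$ on $p=0$. The matrix $A$ is an average of the Hessian of $W$. Locally it is uniformly positive definite and bounded in $C^{0,\alpha_0}$. The Schauder estimate for conormal problems \cite[Section 9]{ADN} bounds $w$, and hence $\partial_xH_R$, locally in $C^{1,\alpha_0}$.

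Solving \eqref{hod} for $\partial_p^2H_R$, we obtain a local bound for $H_R$ in $C^{2,\min(\alpha,\alpha_0)}$. Compactness gives convergence in $C^{2,\gamma}$ for $\gamma<\min(\alpha,\alpha_0)$. If $f$ is smooth, repeated differentiation gives bounds, and hence convergence, for all derivatives.
\end{proof}

\section{Reformulation of the problem}

In this section $k=0$ if $\omega\in C^{m,\alpha}$. If $\omega\in C^\infty$, then $k\ge0$ is arbitrary and $\sigma=\infty$.

\subsection{Logarithmic transformation and linearization}

We compare each streamline with the corresponding streamline of the corner flow. For $(x,Y)\in\overline{\mathcal C}$ near $0$ let $h=Y-H(x,U(x,Y))$, and define $v$ by
\begin{equation}\label{defv}
u(x,Y-h(x,Y))=U(x,Y),\qquad h=\frac{\rho\,v(t,\theta)}{\cos(\theta/2)},\qquad\rho=e^{-t}.
\end{equation}
Put $I=[-\frac\pi3,\frac\pi3]$, $S=\R\times I$ and $S_T=[T,\infty)\times I$. Theorem \ref{thmreg} gives
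\begin{equation}\label{small}
\|v\|_{C^{k+2,\gamma}(S_T)}\to0\qquad\text{as }T\to\infty .
\end{equation}
The profile is recovered from $v$ by an explicit formula:
\begin{equation}\label{etav}
\eta(x)=r-\frac{|x|}{\sqrt3}+\frac43|x|\,v\Big(t,\pm\frac\pi3\Big),\qquad e^{-t}=\frac{2|x|}{\sqrt3},\quad\pm x>0 .
\end{equation}

Let $\cD=\nabla+(1-h_Y)^{-1}(\nabla h)\,\partial_Y$. By the chain rule, \eqref{sys} is equivalent to
\[
\cD\cdot\cD U=f(U)\ \text{ in }\mathcal C,\qquad|\cD U|^2-2(Y-h)=0\ \text{ on }\partial\mathcal C .
\]
Both left-hand sides vanish for $h=0$. Their linear parts are
\[
U_Y\Delta h+2\nabla U_Y\cdot\nabla h=\Delta(\rho^{3/2}v),\qquad
2U_Y\nabla U\cdot\nabla h+2h=\mp2\rho\big(v_\theta\mp\tfrac{\sqrt3}2v\big)\ \text{ at }\theta=\pm\tfrac\pi3 .
\]
We multiply the first equation by $\rho^{1/2}$ and the second by $\mp1/(2\rho)$. The result is
\begin{equation}\label{main}
\cL v=\cN(v)+\cF,
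\end{equation}
where
\[
\cL v=\Big((\partial_t-\tfrac32)^2v+v_{\theta\theta},\ \big(v_\theta\mp\tfrac{\sqrt3}2v\big)\big|_{\theta=\pm\pi/3}\Big),\qquad
\cF=\Big(e^{-t/2}f\big(\tfrac23e^{-3t/2}\cos\tfrac32\theta\big),\ 0\Big).
\]
Thus the vorticity enters only through a known forcing term.

We will need only the following structure of $\cN$. By homogeneity, $h/\rho$, $\nabla h$ and $\rho\nabla^2h$ are linear differential expressions in $v$ of orders $0$, $1$ and $2$, with smooth coefficients depending only on $\theta$. Hence each component of $\cN(v)$ is a finite sum of terms
\begin{equation}\label{structure}
a(\theta)\,(1-h_Y)^{-3}\,v_1v_2\cdots v_n,\qquad n\ge2 .
\end{equation}
Here $a$ is smooth, and each $v_i$ is $v$ or a derivative of $v$. The derivatives have order at most two in the interior component, and at most one in the boundary component.

Let $\cX^k_\beta$ be the space of functions $w$ for which the norm $\|e^{\beta t}w\|_{C^{k+2,\gamma}}$ is finite. Let $\cY^k_\beta$ be the corresponding space of data, with the interior component measured in $C^{k,\gamma}$ and the boundary component in $C^{k+1,\gamma}$. Unless a domain is indicated, it is $S_T$ with $T$ large. Let $\beta,\beta'\ge0$, and let $w,\tilde w$ lie in a small ball of $\cX_0^k$. Then \eqref{structure} gives
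\begin{equation}\label{lip}
\|\cN(w)-\cN(\tilde w)\|_{\cY^k_{\beta+\beta'}}\le C\big(\|w\|_{\cX^k_{\beta'}}+\|\tilde w\|_{\cX^k_{\beta'}}\big)\|w-\tilde w\|_{\cX^k_\beta},
\end{equation}
where $C$ and the radius of the ball are independent of $T$.

\subsection{The model linear problem}

Define $\cL(z)$ by $\cL(e^{-zt}a(\theta))=e^{-zt}\cL(z)a$. This operator fails to be invertible exactly when $(z+\frac32)^2$ is an eigenvalue of the self-adjoint problem
\begin{equation}\label{SL}
-\varphi''=\lambda\varphi\ \text{ on }I,\qquad\varphi'(\pm\tfrac\pi3)=\pm\tfrac{\sqrt3}2\varphi(\pm\tfrac\pi3).
\end{equation}
The function $\sin(\theta/2)$ is an eigenfunction with one zero, so $\frac14$ is the second eigenvalue. The first eigenvalue is negative, as one sees by inserting a constant into the Rayleigh quotient. These two eigenvalues give points $z$ with $\Re z\le-1$.

For $\lambda=\nu^2$ with $\nu>\frac12$, the boundary conditions mean that $\frac\pi3\nu+\arctan\frac{\sqrt3}{2\nu}$ is a multiple of $\frac\pi2$. This expression equals $\frac\pi2$ at $\nu=\frac12$ and increases for $\nu\ge\frac12$. Hence the remaining eigenvalues are $\nu_j^2$, where $\nu_j=\mu_j+\frac32$. The eigenfunction $\varphi_j$, normalized in $L^2(I)$, is a multiple of $\cos\nu_j\theta$ for odd $j$ and of $\sin\nu_j\theta$ for even $j$. It does not vanish at the endpoints. Thus the only singularities of $\cL(z)^{-1}$ in $\Re z>-1$ are simple poles at the points $\mu_j$.

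The next statement is Kondrat'ev's theorem in H\"older spaces \cite{MP} (see also \cite[Chapter 3]{NP}), specialized to the elliptic problem $\cL$.

\begin{proposition}\label{lin}
Let $0\le\beta<\beta'$ be different from all $\mu_j$. Then $\cL:\cX^k_\beta(S)\to\cY^k_\beta(S)$ is an isomorphism. For data in $\cY^k_\beta(S)\cap\cY^k_{\beta'}(S)$, the solutions in $\cX^k_\beta(S)$ and $\cX^k_{\beta'}(S)$ differ by a linear combination of the functions $e^{-\mu_jt}\varphi_j$ with $\beta<\mu_j<\beta'$.
\end{proposition}

Using a cut-off function in $t$, we obtain the following version on a half-strip:
\begin{equation}\label{step}
w\in\cX_\beta^k,\quad\cL w\in\cY_{\beta'}^k\quad\Longrightarrow\quad w-\sum_{\beta<\mu_j<\beta'}b_je^{-\mu_jt}\varphi_j\in\cX^k_{\beta'}\ \text{ for some constants }b_j .
\end{equation}

\subsection{Exponential decay and higher-order terms}

\begin{lemma}\label{decay}
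We have $v\in\cX^k_{1/2}$. Moreover, there is a constant $b_2$ such that
\[
v(t,\theta)-v(t,-\theta)-b_2e^{-\mu_2t}\varphi_2(\theta)\in\cX^k_3 .
\]
\end{lemma}

\begin{proof}
Regard all factors in \eqref{structure} except $v_n$ as coefficients. Then $\cN(v)=\mathcal Pv$ with a linear operator $\mathcal P$, whose coefficients tend to zero by \eqref{small}. Let $\chi$ be smooth, with $\chi=0$ for $t\le0$ and $\chi=1$ for $t\ge1$. Put $\mathcal P_T=\chi(t-T)\mathcal P$ and $w=\chi(t-T-1)v$. Then $w\in\cX_0^k(S)$ and
\[
(\cL-\mathcal P_T)w\in\cY_0^k(S)\cap\cY^k_{1/2}(S).
\]
For large $T$ the Neumann series for $(\cL-\mathcal P_T)^{-1}$ converges for both weights $0$ and $\frac12$. By Proposition \ref{lin} the two series have the same terms. Hence $w\in\cX^k_{1/2}(S)$.

The function $v(t,-\theta)$ also solves \eqref{main}. Let $d=v(t,\theta)-v(t,-\theta)$. By \eqref{lip}, $d\in\cX^k_\beta$ implies $\cL d\in\cY^k_{\beta+1/2}$. We apply \eqref{step} successively with $\beta=\frac12,1,\dots,\frac52$. The term containing $\varphi_1$ is absent, because $\varphi_1$ is even and $d$ is odd.
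\end{proof}

Let us substitute a formal series $\sum_{s\in\Lambda}e^{-st}P_s(t,\theta)$ into \eqref{main}. Here $P_s$ is a polynomial in $t$ whose coefficients are smooth functions of $\theta$. Expanding $(1-h_Y)^{-3}$ and $f$ in powers, we obtain the recursion
\begin{equation}\label{rec}
\cL(e^{-st}P_s)=e^{-st}Q_s,\qquad s\in\Lambda,\quad s<\sigma .
\end{equation}
The polynomial $Q_s$ depends only on the Taylor coefficients of $f$ and on the $P_{s'}$ with $s'\le s-\frac12$.

Each equation \eqref{rec} is solvable. Indeed, a solution for the right-hand side $e^{-st}t^nq$ is
\[
(-1)^nn!\operatorname*{Res}_{z=s}\frac{e^{-zt}\cL(z)^{-1}q}{(z-s)^{n+1}} .
\]
The degree in $t$ does not increase unless $s$ is one of the $\mu_j$, and then it increases by at most one. Projecting onto the eigenfunctions of \eqref{SL}, we see that $P_s$ is unique, except that a multiple of $\varphi_j$ may be added when $s=\mu_j$.

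We also have
\begin{equation}\label{deg}
\deg P_s\le2s-1 .
\end{equation}
This is clear for $s=\frac12$. For $s\ge1$, induction gives $\deg Q_s\le2s-2$, since the products in \eqref{structure} have at least two factors and the terms of $\cF$ have degree zero.

\begin{proposition}\label{expv}
There is a solution $(P_s)$ of \eqref{rec} such that, for every $\beta\in(0,\sigma)\setminus\Lambda$,
\[
v-v_\beta\in\cX^k_\beta,\qquad\text{where}\quad v_\beta=\sum_{s<\beta}e^{-st}P_s .
\]
\end{proposition}

\begin{proof}
For $\beta<\frac12$ this follows from Lemma \ref{decay}. Suppose that it holds for some $\beta$, and let $\beta'\notin\Lambda$ satisfy $\beta<\beta'<\min(\beta+\frac12,\sigma)$. The polynomials $Q_s$ with $s<\beta'$ are then already determined.

Both $v$ and $v_\beta$ belong to $\cX^k_{1/2}$, so \eqref{lip} gives $\cN(v)-\cN(v_\beta)\in\cY^k_{\beta'}$. The Taylor remainder of $\cF$ is also in $\cY^k_{\beta'}$. To see this, let $\tilde f$ be $f$ minus its Taylor polynomial of degree $m$, where $m$ is taken large in the smooth case. Then $R^{-m-\alpha}\tilde f(R\,\cdot)$ is bounded in $C^{m,\alpha}([0,1])$ as $R\to0$, which gives the weight $\frac12+\frac32(m+\alpha)$. Therefore
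\[
\cL v-\sum_{s<\beta'}e^{-st}Q_s\in\cY^k_{\beta'} .
\]
We solve \eqref{rec} for $\beta<s<\beta'$ and apply \eqref{step} to $v-v_{\beta'}$. Adding the resulting terms $b_j\varphi_j$ to $P_{\mu_j}$, we obtain the claim for $\beta'$.
\end{proof}

\subsection{Solutions with prescribed terms}

\begin{proposition}\label{realize}
Let $\omega\in C^\infty$, let $(P_s)$ be any real solution of \eqref{rec}, and let $\beta\notin\Lambda$, $\beta>\frac12$. There is a corner solution, classical away from the crest, for which $v-v_\beta\in\cX^0_\beta$.
\end{proposition}

\begin{proof}
The residual $\mathcal R=\cN(v_\beta)+\cF-\cL v_\beta$ belongs to $\cY^0_{\beta'}$ for some $\beta'>\beta$. Hence its norm in $\cY^0_\beta(S_T)$ tends to zero as $T\to\infty$. Extending the data to $S$ and using Proposition \ref{lin}, we obtain a right inverse $G_T:\cY^0_\beta(S_T)\to\cX^0_\beta(S_T)$ of $\cL$. By translation invariance its norm can be taken independent of $T$. By \eqref{lip}, for large $T$ the map
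\[
w\mapsto G_T\big(\cN(v_\beta+w)-\cN(v_\beta)+\mathcal R\big)
\]
is a contraction of the unit ball of $\cX^0_\beta(S_T)$. Its fixed point gives a solution $v=v_\beta+w$ of \eqref{main}.

The corresponding $h$ satisfies $h=O(\rho^{3/2})$ and $\nabla h=O(\rho^{1/2})$. Near the vertex, $(x,Y)\mapsto(x,Y-h)$ is therefore a $C^1$ diffeomorphism of $\overline{\mathcal C}$ onto the closed region below the graph \eqref{etav}. It is $C^2$ away from the vertex. Formula \eqref{defv} defines the required solution $u$.
\end{proof}

\section{Analytic continuation and summation}

In this section $\omega$ is analytic at $1$, and functions may take complex values. For $L\ge16$ put
\[
\Omega_L=\{\zeta\in\C:\ |\zeta|\ge1,\ \Re\zeta\ge L+8\ln|\zeta|\}.
\]
The boundary of this set is a graph over the imaginary axis, with slope at most one. The key fact is the following.

\begin{proposition}\label{cont}
There is $L_0\ge16$ such that $v(\cdot,\theta)$ extends holomorphically to a neighbourhood of $\Omega_{L_0}$. The extension is bounded uniformly in $\theta\in I$.
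\end{proposition}

We will approximate $v$ on $S_T$ by sums of exponentials $e^{-st}$ with $|\arg s|\le\eps$. On such sums $\cL$ can be inverted at a cost $O(\eps^{-2})$, however close $s$ is to the spectrum. The smallness of $v$ on $S_T$ then allows us to take $\eps$ exponentially small in $T$.

\subsection{Sums with complex exponents}

Let $0<\eps\le\frac12$. The constants $c,C>0$ below are independent of $\eps$ and $T$. Put
\[
K_1=\{z:|\arg z|\le\eps,\ \Re z\ge\tfrac14\},\qquad K_2=\{z:|\arg z|\le\tfrac\eps2,\ \Re z\ge\tfrac12\}.
\]
The set $K_1$ is closed under addition, and the interior of $K_2$ contains every $\mu_j$. Write $\langle z\rangle=1+|z|$. For $a\in H^n(I)$ and $q=(q_1,q_2)\in H^2(I)\times\C^2$ define
\[
\|a\|_{z,n}=\sum_{i=0}^n\langle z\rangle^{n-i}\|a^{(i)}\|_{L^2(I)},\qquad\|q\|_z=\|q_1\|_{z,2}+\langle z\rangle^{5/2}|q_2| .
\]
Let $\cK(R)$ be the closure in $\cX_0^0(S_0)$ of the set of finite sums
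\begin{equation}\label{atoms}
\sum_ie^{-s_it}a_i(\theta)\qquad\text{with}\quad s_i\in K_1,\quad\sum_i\|a_i\|_{s_i,4}\le R .
\end{equation}
Similarly, let $\cK'(R)$ be the closure in $\cY_0^0(S_0)$ of the finite sums $\sum e^{-s_it}q^{i}$ with $s_i\in K_1$ and $\sum\|q^{i}\|_{s_i}\le R$. Both sets are closed and absolutely convex. By the Sobolev embedding they lie in balls of radius $CR$ of the respective spaces.

\begin{lemma}\label{nonlin}
There is $R_0>0$, independent of $\eps$, such that $\cN(\cK(R))\subset\cK'(CR^2)$ for $R\le R_0$.
\end{lemma}

\begin{proof}
We have
\[
\|a\tilde a\|_{s+\tilde s,n}\le C\|a\|_{s,n}\|\tilde a\|_{\tilde s,n}\quad(n=2,3),\qquad\langle s\rangle^{5/2}|a(\pm\tfrac\pi3)|\le C\|a\|_{s,3}.
\]
The first inequality follows from the Leibniz rule, the bound $\langle s+\tilde s\rangle\le\langle s\rangle+\langle\tilde s\rangle$ and the embedding $H^1\subset L^\infty$. The second follows from $\|a\|^2_{L^\infty}\le C(\langle s\rangle\|a\|_{L^2}^2+\langle s\rangle^{-1}\|a'\|^2_{L^2})$.

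Let $w$ be a sum \eqref{atoms}. A derivative of $w$ of order at most $4-n$ is a sum with the same exponents, and the norms $\|\cdot\|_{s_i,n}$ of its coefficients add up to at most $R$. Expand $(1-h_Y)^{-3}$ in \eqref{structure} as a power series. We apply the product inequality with $n=2$ to the interior component. To the boundary component we apply it with $n=3$, followed by the trace inequality. For small $R$ the resulting series is dominated by a geometric one, and $\cN(w)\in\cK'(CR^2)$. The general case follows by continuity of $\cN$.
\end{proof}

\begin{lemma}\label{resolvent}
If $\Re z\ge0$ and $z$ is not in the interior of $K_2$, then $\|\cL(z)^{-1}q\|_{z,4}\le C\eps^{-1}\|q\|_z$.
\end{lemma}

\begin{proof}
Put $\nu=z+\frac32$. Then $|\nu^2-\nu_j^2|=|z-\mu_j|\,|z+\mu_j+3|\ge c\eps\langle z\rangle^2$. The same lower bound holds for the distance from $\nu^2$ to the first two eigenvalues of \eqref{SL}.

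By rescaling a fixed function near each endpoint, we choose $a_0$ that vanishes at the endpoints, has the derivatives $q_2$ there, and satisfies $\|a_0^{(i)}\|_{L^2}\le C\langle z\rangle^{i-3/2}|q_2|$ for $i\le2$. Let $a=\cL(z)^{-1}q$. Then $a-a_0$ satisfies the boundary conditions in \eqref{SL}, and self-adjointness gives
\[
\|a-a_0\|_{L^2}\le C\eps^{-1}\langle z\rangle^{-2}\|q_1-a_0''-\nu^2a_0\|_{L^2}\le C\eps^{-1}\langle z\rangle^{-4}\|q\|_z .
\]
The same bound follows for $a$. The identity $a''=q_1-\nu^2a$ gives the bounds for $a''$ and $a^{(4)}$, and interpolation gives those for $a'$ and $a'''$.
\end{proof}

We now fix a right inverse of $\cL$ on $S_0$ that does not depend on $\eps$. We use the reflection formula of Hestenes \cite{Hestenes}. Choose $d_1,\dots,d_6$ so that $\sum_ld_l(-l)^i=1$ for $0\le i\le5$. Extend data from $S_0$ to $S$ by
\[
\mathcal Eg(t)=\sum_{l=1}^6d_l\,g(-lt),\qquad t<0 .
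\]
Let $Gg$ be the restriction to $S_0$ of $\cL^{-1}\mathcal Eg$, where the inverse is taken with the weight $\beta=0$. Then $G:\cY^k_0(S_0)\to\cX_0^k(S_0)$ is bounded for $0\le k\le4$.

\begin{lemma}\label{green}
$G(\cK'(R))\subset\cK(C\eps^{-2}R)$.
\end{lemma}

\begin{proof}
By linearity and continuity it suffices to consider $g=e^{-st}q$ with $s\in K_1$. For $\Re z=0$ we have $\int_\R e^{zt}\mathcal Eg\,dt=E(z,s)q$, where
\[
E(z,s)=\frac1{s-z}+\sum_{l=1}^6\frac{d_l}{z+ls}=\frac{7!\,s^6}{(s-z)\prod_{l=1}^6(z+ls)} .
\]
Indeed, the choice of the $d_l$ makes the sum $O(z^{-7})$ at infinity, and the residue at $z=s$ fixes the numerator. Consequently
\begin{equation}\label{Gint}
Gg=\frac1{2\pi i}\int_{-i\infty}^{i\infty}e^{-zt}E(z,s)\cL(z)^{-1}q\,dz .
\end{equation}
To justify this, note that by Lemma \ref{resolvent} the integral and its derivatives up to order three converge uniformly on $S$. So it is the unique solution in $\cX^0_0(S)$ of $\cL w=\mathcal Eg$.

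For $z_1\in\partial K_1$ and $z_2\in\partial K_2$ we have $|z_1-z_2|\ge c\eps(|z_1|+|z_2|)$. Hence $s$ cannot be close to both contours. After decreasing $c$, at least one set $K\in\{K_1,K_2\}$ satisfies
\[
|z-s|\ge c\eps(|z|+|s|)\qquad\text{for all }z\in\partial K .
\]
For $t\ge0$ we move the contour in \eqref{Gint} to $\partial K$. In the region that is crossed, $|e^{-zt}|\le1$, Lemma \ref{resolvent} applies, and the integrand is $O(|z|^{-2})$. The only pole that can be crossed is $z=s$, and this happens when $s\notin K$. Its contribution is $e^{-st}\cL(s)^{-1}q$, which lies in $\cK(C\eps^{-1}\|q\|_s)$ by Lemma \ref{resolvent}.

On $\partial K$ we have $|z+ls|\ge c(|z|+|s|)$ and $\|q\|_z\le(1+|z|/|s|)^3\|q\|_s$. Therefore
\[
\int_{\partial K}|E(z,s)|\,\|\cL(z)^{-1}q\|_{z,4}\,|dz|\le\frac C{\eps^2}\|q\|_s\int_{\partial K}\frac{|s|^3\,|dz|}{(|z|+|s|)^4}\le\frac C{\eps^2}\|q\|_s .
\]
Since $\partial K\subset K_1$, the Riemann sums of the integral over $\partial K$ have the form \eqref{atoms}. They converge in $\cX^0_0(S_0)$, because the integrand is a continuous and absolutely integrable function with values in this space. So the integral lies in $\cK(C\eps^{-2}\|q\|_s)$.
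\end{proof}

\subsection{Continuation of the solution}

\begin{proof}[Proof of Proposition \ref{cont}]
Let $v^T(t,\theta)=v(T+t,\theta)$ on $S_0$, and define $\cF^T$ in the same way. If $f(p)=\sum f_np^n$, then the interior component of $\cF^T$ is
\[
\sum_{n\ge0}f_n\,e^{-(1+3n)(T+t)/2}\big(\tfrac23\cos\tfrac32\theta\big)^n .
\]
Since $|f_n|\le C^{n+1}$, we have $\cF^T\in\cK'(Ce^{-T/2})$ for large $T$. Put
\[
w^T=v^T-G\big(\cN(v^T)+\cF^T\big).
\]
Then $\cL w^T=0$, and Lemma \ref{decay} with $k=4$ gives $\|w^T\|_{C^6(S_0)}\le Ce^{-T/2}$.

Expand $w^T$ in the eigenfunctions of \eqref{SL}. Each coefficient is a bounded solution of $(\partial_t-\frac32)^2y=\lambda y$ on $t\ge0$. For the first two eigenvalues the only such solution is zero. Hence
\[
w^T=\sum_{j\ge1}b_je^{-\mu_jt}\varphi_j,\qquad\mu_j^6|b_j|=\Big|\int_I\partial_t^6w^T(0,\theta)\varphi_j(\theta)\,d\theta\Big|\le Ce^{-T/2}.
\]
Since $\|\varphi_j\|_{\mu_j,4}\le C\mu_j^4$ and $\sum\mu_j^{-2}<\infty$, it follows that $w^T\in\cK(Ce^{-T/2})$.

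The function $v^T$ is a fixed point of the map $\Phi(w)=w^T+G(\cN(w)+\cF^T)$. By Lemmas \ref{nonlin} and \ref{green},
\[
\Phi(\cK(R))\subset\cK\big(C_1\eps^{-2}(R^2+e^{-T/2})\big)\qquad\text{for }R\le R_0,
\]
where $C_1$ is independent of $\eps$, $R$ and $T$. For large $T$ we choose
\[
R=e^{-T/4},\qquad\eps=\eps(T)=(2C_1)^{1/2}e^{-T/8}.
\]
Then $\Phi$ maps $\cK(R)$ into itself. By \eqref{lip}, $\Phi$ has Lipschitz constant at most $\frac12$ on a ball of $\cX^0_0(S_0)$ whose radius is independent of $T$. For large $T$ this ball contains both $v^T$ and $\cK(R)$. So $\Phi$ has a fixed point in the closed set $\cK(R)$, and this fixed point is $v^T$.

The sums \eqref{atoms} are entire functions of $t$, and they are bounded by $CR$ in the sector $|\arg t|\le\frac\pi2-\eps$. By Vitali's theorem, $v(\cdot,\theta)$ extends holomorphically to the sector $|\arg(\zeta-T)|<\frac\pi2-\eps(T)$, with the bound $Ce^{-T/4}$. This holds for all $T\ge T_0$. The extensions agree, since the intersection of two such sectors is convex and contains a real half-line.

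Finally, let $\zeta\in\Omega_{L_0}$ and take $T=\Re\zeta-1$. If $L_0$ is large, then $T\ge T_0$ and
\[
|\Im\zeta|\le e^{(T+1-L_0)/8}<\cot\eps(T).
\]
Hence $\zeta$ lies in the sector with vertex $T$.
\end{proof}

\subsection{Summation of the series}

\begin{proposition}\label{sum}
There are constants $C$ and $t_0$ such that, for all $t\ge t_0$, $\theta\in I$ and $N\ge1$,
\[
\Big|v(t,\theta)-\sum_{s\le N/16}e^{-st}\sum_{0\le n\le2s-1}\frac{(-1)^n}{n!}\chi_N^{(n)}(s)\,\partial_t^nP_s(t,\theta)\Big|\le\big(Ce^{-t/32}\big)^N .
\]
\end{proposition}

\begin{proof}
We suppress $\theta$. Put
\[
B(z)=\int_\R e^{sz}b(s)\,ds=\frac{32\,(e^{z/16}-e^{z/32})}z .
\]
Let $g$ be bounded and holomorphic near $\Omega_{L_0}$, and let $t>0$. For $L>\max(L_0,t+1)$ define
\[
\cM_Ng(t)=\frac1{2\pi i}\int_{\partial\Omega_L}g(\zeta)\,B(\zeta-t)^N\frac{d\zeta}{\zeta-t},
\]
with the contour oriented upwards. For every $L\ge L_0$ we have
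\begin{equation}\label{Bbound}
|B(\zeta-t)|\le64\,e^{-t/32}e^{L/16}\frac{|\zeta|^{1/2}}{|\zeta-t|}\qquad\text{on }\partial\Omega_L .
\end{equation}
Hence the integral converges, and by Cauchy's theorem it does not depend on $L$. We evaluate $\cM_Nv$ in two ways.

\emph{Moving the contour to the left.} Choose $t_0$ so large that every $t\ge t_0$ lies inside $\Omega_{L_0}$ and satisfies $|\zeta-t|\ge|\zeta|/2$ on $\partial\Omega_{L_0}$. This is possible because $|\Im\zeta|\ge|\zeta|/2$ outside a compact part of the contour. We move the contour to $\partial\Omega_{L_0}$. The residue at $\zeta=t$ is $v(t)$, since $B(0)=1$. By \eqref{Bbound},
\begin{equation}\label{left}
|\cM_Nv(t)-v(t)|\le\big(128\,e^{L_0/16}e^{-t/32}\big)^N\sup_{\Omega_{L_0}}|v|\int_{\partial\Omega_{L_0}}\frac{|d\zeta|}{|\zeta|^{3/2}}\le\big(Ce^{-t/32}\big)^N .
\end{equation}

\emph{Moving the contour to the right.} Fix $N$ and $t$; in the rest of the proof the constants may depend on them. Put
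\[
g(\zeta)=v(\zeta)-\sum_{s\le N/16}e^{-s\zeta}P_s(\zeta).
\]
In $\Omega_{L_0}$ we have $|e^{-s\zeta}|\le|\zeta|^{-8s}$, so $g$ is bounded there by \eqref{deg}. By Proposition \ref{expv}, $g=O(e^{-\beta\zeta})$ on the real axis for some $\beta>N/16$.

The function $g(\zeta)e^{\beta\zeta}\zeta^{-8\beta}$ is bounded on $\partial\Omega_{L_0}$ and on the real half-line in $\Omega_{L_0}$. It is $O(e^{\beta|\zeta|})$ throughout $\Omega_{L_0}$. The upper and lower halves of $\Omega_{L_0}$ each lie in a quadrant, so this function is bounded by the Phragm\'en--Lindel\"of principle. Thus $|g|\le Ce^{-\beta L}$ on $\partial\Omega_L$ for all $L\ge L_0$. For large $L$, \eqref{Bbound} now gives $|\cM_Ng(t)|\le Ce^{(N/16-\beta)L}$. Letting $L\to\infty$, we find that $\cM_Ng(t)=0$.

It remains to compute $\cM_N(e^{-s\zeta}P_s)$ for $s\le N/16$. Here $\deg P_s\le N/8-1$. Between $\partial\Omega_L$ and the line $\Re\zeta=t+1$ we have $B(\zeta-t)^N=O(|\zeta|^{-N/2})$, so the contour can be moved to this line. For $\Re z>0$ we have $\int_\R e^{sz}\chi_N(s)\,ds=B(z)^N/z$. Fourier inversion gives
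\[
\frac1{2\pi i}\int_{\Re z=1}z^ne^{-sz}B(z)^N\frac{dz}z=(-1)^n\chi_N^{(n)}(s),\qquad0\le n\le N-1 .
\]
Expanding $P_s(t+z)$ in powers of $z$, we conclude that $\cM_Nv(t)$ equals the sum in the statement. The claim now follows from \eqref{left}.
\end{proof}

\section{Asymptotics for $\eta$ and $\psi$}\label{secfinal}

We return to the physical variables. In view of \eqref{etav} we put
\begin{equation}\label{pP}
p_s^\pm(\tau)=\tfrac43\big(\tfrac2{\sqrt3}\big)^sP_s\big(-\tau-\ln\tfrac2{\sqrt3},\pm\tfrac\pi3\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
The first assertions follow from Theorem \ref{thmreg}. Proposition \ref{expv} and \eqref{deg} give \eqref{exp} with two derivatives, and Lemma \ref{decay} gives \eqref{sym}.

Let $m+\alpha>\frac23$, so that $\sigma>\frac32$. The elements of $\Lambda$ up to $\frac32$ are $\frac12$, $1$, $\mu_1$ and $\frac32$. Since $Q_{\mu_1}=0$, the corresponding $P_s$ are independent of $t$, and $P_{\mu_1}=b_1\cos\nu_1\theta$ for some constant $b_1$. It remains to find $P_{1/2}$ and $P_1$. This is easier in the original variables.

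Put $\kappa=\omega_0\rho^{1/2}$ and
\[
\tilde u=\rho^{3/2}\Big(\tfrac23\cos\tfrac32\theta+\kappa\big(\tfrac14+A_1\cos2\theta\big)+\kappa^2A_2\cos\tfrac52\theta\Big).
\]
Then $\Delta\tilde u=\omega_0$. The zero line of $\tilde u$ near $\theta=\frac\pi3$ is $\theta=\frac\pi3+\xi$, where $\xi=\xi_1\kappa+\xi_2\kappa^2+O(\kappa^3)$ and
\[
\xi_1=\tfrac14-\tfrac12A_1,\qquad\xi_2=-\sqrt3A_1\xi_1-\tfrac{\sqrt3}2A_2 .
\]
On this line
\begin{align*}
\rho^{-1/2}\tilde u_\rho&=\tfrac12\xi_1\kappa+O(\kappa^2),\\
-\rho^{-3/2}\tilde u_\theta&=1+\sqrt3A_1\kappa+\big(\tfrac54A_2-2A_1\xi_1-\tfrac98\xi_1^2\big)\kappa^2+O(\kappa^3).
\end{align*}
The two sides of the Bernoulli condition are therefore
\begin{align*}
\rho^{-1}|\nabla\tilde u|^2&=1+2\sqrt3A_1\kappa+\big(3A_1^2-4A_1\xi_1-2\xi_1^2+\tfrac52A_2\big)\kappa^2+O(\kappa^3),\\
2\rho^{-1}Y&=1-\sqrt3\xi_1\kappa-\big(\tfrac12\xi_1^2+\sqrt3\xi_2\big)\kappa^2+O(\kappa^3).
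\end{align*}
They agree up to $O(\kappa^3)$ when
\[
A_1=-\tfrac16,\qquad\xi_1=\tfrac13,\qquad A_2=-\tfrac{11}{36},\qquad\xi_2=\tfrac5{8\sqrt3}.
\]
With these values, let $\tilde v$ correspond to $\tilde u$ through \eqref{defv}. By the implicit function theorem, $\tilde v$ is an analytic function of $(\omega_0e^{-t/2},\theta)$ that vanishes when the first argument is zero. It satisfies \eqref{main} up to $O(e^{-3t/2})$. Its first two coefficients therefore solve \eqref{rec} for $s=\frac12$ and $s=1$. By uniqueness they are $P_{1/2}$ and $P_1$.

Put $\kappa_0=\omega_0(2x/\sqrt3)^{1/2}$ for $x>0$. On the zero line $x=\rho\sin(\frac\pi3+\xi)$, and so
\[
\kappa=\kappa_0-\tfrac1{6\sqrt3}\kappa_0^2+O(\kappa_0^3),\qquad\xi=\tfrac13\kappa_0+\tfrac{41}{72\sqrt3}\kappa_0^2+O(\kappa_0^3).
\]
Hence
\[
\frac Yx=\cot\big(\tfrac\pi3+\xi\big)=\tfrac1{\sqrt3}-\tfrac43\xi+\tfrac4{3\sqrt3}\xi^2+O(\xi^3)=\tfrac1{\sqrt3}-\tfrac49\kappa_0-\tfrac{11}{18\sqrt3}\kappa_0^2+O(\kappa_0^3).
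\]
Since $y=r-Y$ and $\tilde u$ is even, this gives the coefficients in \eqref{explicit}.
\end{proof}

The same calculation gives the stream function when $m+\alpha>\frac23$. We have $v-\tilde v=b_1e^{-\mu_1t}\cos\nu_1\theta+O(e^{-3t/2})$. By \eqref{defv} and the mean value theorem, $u-\tilde u=\rho^{3/2}(1+O(\rho^{1/2}))(v-\tilde v)$ at the point $(x,Y-h)$. As $h=O(\rho^{3/2})$, we obtain in the fluid
\[
\psi=1-\tfrac23\rho^{3/2}\cos\tfrac32\theta-\omega_0\rho^2\big(\tfrac14-\tfrac16\cos2\theta\big)+\tfrac{11}{36}\omega_0^2\rho^{5/2}\cos\tfrac52\theta-b_1\rho^{\nu_1}\cos\nu_1\theta+O(\rho^3).
\]

\begin{proof}[Proof of Theorem \ref{thm2}]
Proposition \ref{expv} now holds for all $k$, with $\sigma=\infty$. The only freedom in \eqref{rec} is the addition of a multiple of $\varphi_j$ to $P_{\mu_j}$. Since $\varphi_j(-\frac\pi3)=-(-1)^j\varphi_j(\frac\pi3)\ne0$, there is exactly one multiple for which \eqref{cj} takes a given value. Thus the real solutions of \eqref{rec} correspond bijectively to real sequences $(c_j)$, and $P_s$ depends only on the $c_j$ with $\mu_j\le s$.

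Proposition \ref{realize} with $\beta>\mu_J$ realizes any $c_1,\dots,c_J$. By Lemma \ref{decay},
\[
\eta(x)-\eta(-x)=2c_2x^{1+\mu_2}+O(x^4)\qquad\text{as }x\to0+ .
\]
Taking $c_2\ne0$ shows that \eqref{sym} is sharp, and taking $c_1\ne0$ does the same for \eqref{KL}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Apply Proposition \ref{sum} at $\theta=\pm\frac\pi3$, and use \eqref{etav} and \eqref{pP}. We obtain $|\eta-\eta_N|\le\frac43|x|(C|x|^{1/32})^N$ for all small $x$ and all $N\ge1$. This gives \eqref{conv} for a sufficiently small $x_0$.

Two corner solutions with the same $\omega$ and the same $(c_j)$ have the same polynomials $P_s$. Letting $N\to\infty$ in Proposition \ref{sum}, we see that their functions $v$ coincide on $S_T$ for large $T$. By \eqref{defv} and \eqref{etav}, the solutions coincide near the crest. Finally, the reflection $x\mapsto-x$ interchanges $p_s^+$ and $p_s^-$, so it replaces $c_j$ by $(-1)^{j+1}c_j$. A solution therefore agrees with its reflection near the crest exactly when $c_j=0$ for every even $j$.
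\end{proof}

\end{document}
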